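\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\mainmatter

\title{Counting the Noise-Induced Oscillatory States \\of a System of Coupled Excitable Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Counting Noise-Induced Oscillatory States}
\institute{}
\maketitle

\begin{abstract}
We classify the long-time behavior of the Okumura-Shiino model of mean-field coupled excitable elements, whose bifurcation diagram was known only numerically. For the applied current of the original study and every noise intensity, and for every current when the intensity is at least $1/6$, the nonlinear Fokker-Planck equation has at most two periodic solutions. It has exactly one when the stationary state is unstable, and every solution approaches the stationary state or one of these orbits. We also show, for arbitrary coupling functions, that a Hopf bifurcation is subcritical when noise destabilizes the stationary state and supercritical when noise stabilizes it.
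\end{abstract}

\section{Introduction}
Independent noise can make a population of resting excitable elements oscillate together. Bifurcation diagrams of this effect have been computed from cumulant expansions \cite{Zaks}, from Fokker-Planck equations \cite{TPVE} and from exact Gaussian solutions \cite{OS,THF}. For their mean-field model, Okumura and Shiino \cite{OS} found numerically that the oscillation begins with a subcritical Hopf bifurcation and ends with a supercritical one. Rigorous studies of related models give the existence and local stability of periodic solutions \cite{Scheutzow,LP1,LP2}, under a separation of time scales in the excitable case. We know of no result that counts all periodic solutions of a noisy excitable population.

Such a count leads to a Li\'enard system. For the cubic FitzHugh system it was made by Chen and Xie \cite{CX}. A recent proof of the two-cycle bound for quintic Li\'enard systems fits each half-orbit by a model half-orbit \cite{OAI}. Cao, Chen and Tang \cite{CCT} obtained general two-cycle criteria in this way. Apart from perturbative ones, their conditions on the coefficients require either a convexity property throughout the potential well or a damping with a single zero. Both fail for the model of \cite{OS} in the regime where two cycles coexist.

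In this paper, we prove a two-cycle criterion for N-shaped nullclines that need not be polynomial, with no condition on the time scales (Theorem \ref{th:count}). We then show that noise fixes the direction of every Hopf bifurcation it causes (Theorem \ref{th:hopf}). The two results give the global phase diagram of the noisy population (Theorem \ref{th:main}). The half-orbit coordinates and the idea of a moving fit are those of \cite{OAI}, and the curvature in our assumption (A2) also appears in \cite{CCT}. Lemmas \ref{lem:outer}, \ref{lem:long} and \ref{lem:coppel} adapt comparison arguments of Zhang, Rychkov and Coppel \cite{Zhang,Rychkov,Coppel}. No simulation is used.

\section{Excitable Element of Li\'enard Type}
\subsection{Model}
We begin with the planar system
\begin{equation}
\dot x=y-\Phi(x),\qquad \dot y=-\varepsilon g(x),\qquad g(x)=kx+\Phi(x)-e, \label{eq:L}
\end{equation}
where $\varepsilon,k>0$, $\Phi$ is odd and analytic, and $e$ represents the applied current. Put $f=\Phi'$. We make three assumptions, for some $X>0$.
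\begin{description}
\item[(A1)] $f$ has exactly two zeros $\pm x_H$, with $0<x_H<X$. Moreover $f'>0$ on $(0,X)$, $f''>0$ on $[0,x_H]$, and $\Phi(x_3)=\Phi(-x_H)$ for some $x_3\in(x_H,X)$.
\end{description}
Define $k_B=f'(x_H)^2/f''(x_H)$, $\hat k=\min(k,k_B)$ and
\[
\hat g=\hat k(x-x_H)+\Phi(x)-\Phi(x_H),\qquad \hat h=f/\hat g,\qquad j=\hat h'/f=\dd\hat h/\dd\Phi .
\]
\begin{description}
\item[(A2)] $\hat k+f>0$ on $\mathbb R$, $j'>0$ on $(-x_H,x_H)$, and $j<0<j'$ on $(x_H,\hat X)$. Here $\hat X=X$ if $k<k_B$, and $\hat X=x_3$ otherwise.
\item[(A3)] Forward orbits are bounded, and all closed orbits lie in $|x|<X$.
\end{description}
Since $g'=k+f>0$, there is one fixed point, at the zero $x_0$ of $g$. The system is invariant under $(x,y,e)\to(-x,-y,-e)$.

\begin{theorem}\label{th:count}
Assume (A1)--(A3).
\begin{enumerate}
\item[(a)] If $|x_0|<x_H$, or if $|x_0|=x_H$ and $k<k_B$, there is exactly one closed orbit. It is hyperbolic and stable.
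\item[(b)] If $|x_0|\ge x_H$ and $k\ge k_B$, there is no closed orbit.
\item[(c)] If $|x_0|>x_H$ and $k<k_B$, there is no closed orbit, or a single semistable one, or two hyperbolic ones, the inner unstable and the outer stable.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We shall use the Hopf normal form of a general equation $\ddot x+f(x)\dot x+g(x)=0$, in which the amplitude $\rho$ of $x$ obeys \cite[Sect.~3.4]{GH}
\begin{equation}
\dot\rho=-\tfrac12f\rho-\tfrac1{16}\left(f''-f'g''/g'\right)\rho^3+\cdots, \label{eq:hopf}
\end{equation}
with coefficients taken at the fixed point. For Eq. (\ref{eq:L}) the bifurcation at $x_0=x_H$ is thus subcritical if $k<k_B$ and supercritical if $k>k_B$.

\subsection{Half-Orbits}
On each side of $x=x_0$, labeled R and L, put
\[
u=\varepsilon\int_{x_0}^xg,\qquad Y=\Phi(x),\qquad h=\frac{\dd Y}{\dd u}=\frac f{\varepsilon g},\qquad q=\frac1h .
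\]
Orbits satisfy $\dd u/\dd y=Y(u)-y$. An {\it arc} is a piece of an orbit between successive crossings of $x=x_0$. On it $u$ has a single maximum $u_p$, the peak. Each lower level $u$ is met at two points $y_\pm=Y\pm v_\pm$ with $v_\pm>0$, and $\dd y_\pm/\dd u=\mp1/v_\pm$. Arcs on one side are nested, so $v_\pm$ increase with $u_p$.

\begin{lemma}\label{lem:none}
If $Y_R(u)>Y_L(u)$ for all $u>0$, there is no closed orbit. Under (A1) this applies when $x_0\ge x_3$.
\end{lemma}
\begin{proof}
For two arcs with common endpoints, comparison in $\dd y/\dd u=1/(Y-y)$ gives $u_R>u_L$ near the lower endpoint and $u_R<u_L$ near the upper one. But $\dd(u_R-u_L)/\dd y>0$ at every interior zero. \qed
\end{proof}

From now on $-x_H<x_0<x_3$, and all arcs lie in $|x|<X$. At each level of an arc we define
\[
r=\frac{v_++v_-}2,\quad \theta=\frac12\ln\frac{v_+}{v_-},\quad
A=\frac12\int_{y_-}^{y_+}\!h\,\dd y=\frac12\sum_\pm\int_u^{u_p}\frac{h\,\dd u}{v_\pm},\quad \ell=A-\theta ,
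\]
and $m=\tanh\theta$, $p=\tanh\ell$, so that $v_\pm=r(1\pm m)$. Let $\cD=-v_+v_-\,\dd/\dd u$, which is the derivative with respect to $\ln r$ along one arc. Let $\partial$ be the derivative with respect to $\ln r$ across arcs at a fixed level. With $\eta=rh$, direct differentiation gives
\begin{equation}
\cD\theta=\eta-\sinh2\theta,\qquad \cD\ell=\sinh2\theta,\qquad \cD\eta=\eta(1-v_+v_-h_Y). \label{eq:along}
\end{equation}
The equation $[u(M+r)-u(M-r)]/r=0$ for the midpoint $M$ of $y_\pm$ is smooth and even in $r$, and the peak is nondegenerate. Hence $A$ and $\theta$ are smooth odd functions of $r$ near the peak, with $A\sim hr$ and $\theta\sim hr/3$.

By the variational equation, $a_\pm=|\partial y_\pm/\partial u_p|$ satisfy $a_+/a_-=e^{2\ell}$ and $\dd a_\pm/\dd u=a_\pm/v_\pm^2$. Therefore
\begin{equation}
\partial(rm)=rp,\qquad \partial\theta=\frac{p-m}{1-m^2}. \label{eq:across}
\end{equation}
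Differentiating $2\,\dd\ell/\dd u=v_+^{-2}-v_-^{-2}$ with respect to $u_p$, we find for $Q=\partial\ell$
\begin{equation}
\cD Q=(1+C)Q+\frac{(1+p)(1-m)}{(1+m)^2}-\frac{(1-p)(1+m)}{(1-m)^2}, \label{eq:Q}
\end{equation}
where $C=\cosh2\theta-p\sinh2\theta$. This equation does not contain $h$, and $\theta,\ell,Q$ are continuous down to $u=0$.

We write $\theta_R(r)$, $A_R(r)$, etc., for the values at $u=0$. Closed orbits are the zeros of
\[
\Delta(r)=\theta_R(r)-\theta_L(r),
\]
and orbits spiral inward where $\Delta>0$. On a closed orbit $\oint f\,\dd t=2(A_R-A_L)$, so it is hyperbolic and stable if $A_R>A_L$, and hyperbolic and unstable if $A_R<A_L$.

Where $h>0$, each branch obeys $v_Y=-q/v\mp1$. For a second branch $\tilde v$ of the same type with coefficient $\tilde q$,
\begin{equation}
(\tilde v-v)_Y=\frac{\tilde q}{\tilde vv}(\tilde v-v)+\frac{q-\tilde q}v . \label{eq:comp}
\end{equation}
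Where $\tilde q<q$, the difference increases strictly once it is nonnegative. In particular $\tilde v<v$ if the two branches end at the same peak.

\begin{lemma}\label{lem:outer}
Let $x_1\ge\max(x_0,x_H)$ and measure $Y$ from $\Phi(x_1)$. Then $Yh$ increases strictly on $(x_1,X)$, and $A$ at the level of $x_1$ increases strictly across right arcs. If $x_1>\max(x_0,x_H)$, then $0<\theta\le\ell$ at that level.
\end{lemma}
\begin{proof}
Since $f$ increases, the logarithmic $x$-derivative of $Yh$,
\[
\frac{f'}f+\frac{fg(x_1)+k[(x-x_1)f-Y]}{Yg},
\]
is positive. Take two arcs with peaks $Y_p$ and $\gamma Y_p$, $\gamma>1$. The rescaled outer branch $v(\gamma Y)/\gamma$ has coefficient $q(\gamma Y)/\gamma<q(Y)$, so it lies below the inner branch. Rescaling preserves $\int\dd Y/v$, and so $A$ increases.

Next, $\theta>0$ by Eq. (\ref{eq:along}). The functions $K_\pm=v_\pm^2\pm v_\pm Y+Yq$ satisfy
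\[
\dd K_\pm/\dd Y=\mp K_\pm/v_\pm-(q-Yq_Y),\qquad q-Yq_Y>0,
\]
and are equal and positive at the peak. Hence $K_->0$ below the peak, while $K_+\ge K_-$ because $v_+\ge v_-$. Integrating $\ln(K_+/K_-)$ down to $Y=0$ gives $4\theta\le2A$. \qed
\end{proof}

\begin{lemma}\label{lem:long}
$A_R$ increases strictly over the right arcs that reach $x\ge x_H$, and $A_L$ decreases strictly over the left arcs that reach $x\le-x_H$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:outer} and its mirror image handle the parts $x\ge\max(x_0,x_H)$ and $x\le-x_H$. On any fixed strip crossed by the arcs, $\int|h|\,\dd u/v_\pm$ decreases across arcs. Within $|x|<x_H$ we have $h<0$ on the right and $h>0$ on the left, as required. This finishes the case $x_0\le x_H$.

For $x_0>x_H$, take $x_2\in(-x_H,x_H)$ with $\Phi(x_2)=\Phi(x_0)$, and measure $y$ and $Y$ from this value. Then $Y\le0$ on $[x_2,x_0]$ and $Y=0$ at both ends. Integrating $\dd\ln(v_\pm/|y_\pm|)$ over this strip gives
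\[
\int\frac{h\,\dd u}{v_\pm}=\int\frac{|Y|\,\dd u}{|y_\pm|v_\pm^2},
\]
which also decreases across arcs. \qed
\end{proof}

We next compare the values $q_L(Y)$ and $q_R(Y)$ of $\varepsilon g/f$ on the branches $|x|<x_H$ and $x_H<x<x_3$, at equal $Y$.

\begin{lemma}\label{lem:cross}
If $|x_0|<x_H$, there is $Y_*$ such that $q_R>q_L$ for $Y<Y_*$ and $q_R<q_L$ for $Y>Y_*$. If $x_0\ge x_H$ and $k\ge k_B$, then $q_R<q_L$ throughout.
\end{lemma}
\begin{proof}
Measure $Y$ from $\Phi(x_H)$. Then $g=(k/\hat k)\hat g-(k/\hat k-1)Y+g(x_H)$, so $q_R-q_L$ has the sign of
\[
g(x_H)-\Big(\frac k{\hat k}-1\Big)Y-\frac k{\hat k}H,\qquad
H=\frac{(\hat h_R-\hat h_L)/Y}{\hat h_L/(Y\hat g_R)+\hat h_R/(Y|\hat g_L|)} .
\]
By (A2), $\hat h_R$ is strictly convex and decreasing in $Y$, and $\hat h_L$ is concave. Both are positive, and they agree at $Y=0$. Thus the numerator of $H$ increases and the denominator decreases, so $H$ increases strictly once it is nonnegative. If $k\ge k_B$, then $\hat h'(x_H)=0$, the numerator starts from zero, and $H>0$. If $k<k_B$, the term in $Y$ is absent. Both claims follow. \qed
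\end{proof}

\begin{lemma}\label{lem:coppel}
Let $|x_0|<x_H$. Take a left arc contained in $x\ge-x_H$ and a right arc that passes $x_H$. If at $u=0$ they satisfy $y_+^R=y_+^L$ and $y_-^R\ge y_-^L$, then $A_R>A_L$.
\end{lemma}
\begin{proof}
Measure $Y$ from $\Phi(x_H)$, and let $Y_0$ be its value at $x_0$. On the left, $Y$ rises from $Y_0$ to a peak $P_L$. On the right it falls to $0$ and then rises to $P_R$. On this rising part, $v^R_\pm<v^L_\pm$ at $Y=Y_0$ if that height is reached. By Eq. (\ref{eq:comp}) and Lemma \ref{lem:cross}, each difference $v^R_\pm-v^L_\pm$ can vanish only at some $Y\ge Y_*$, and it increases afterwards.

If $P_R\le P_L$, neither difference can become positive, so $Y_R(y)\le Y_L(y)$, strictly near the endpoints. This gives the contradiction
\[
0=\int_{y_-^R}^{y_+}(Y_R-y)\,\dd y<\int_{y_-^R}^{y_+}(Y_L-y)\,\dd y=-u_L(y_-^R)\le0 .
\]
Hence $\gamma=P_R/P_L>1$, and on each branch the difference vanishes at one point $Y_c\ge Y_*$.

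We compare $\int\dd Y/v$ in three pieces. The excursion of the right arc below $Y_0$ contributes a positive amount, since at equal $Y$ its rising part has the smaller $v$. On $[Y_0,Y_c]$ we have $v^R\le v^L$. Above $Y_c$, Lemma \ref{lem:outer} gives $q_R(\gamma Y)/\gamma<q_R(Y)\le q_L(Y)$, so $v^R(\gamma Y)/\gamma<v^L(Y)$ and
\[
\int_{Y_c}^{P_L}\frac{\dd Y}{v^L}<\int_{\gamma Y_c}^{P_R}\frac{\dd Y}{v^R}<\int_{Y_c}^{P_R}\frac{\dd Y}{v^R}.
\]
Adding the pieces proves the lemma. \qed
\end{proof}

\subsection{Fit by Solvable Half-Orbits}
The case $x_0\ge x_H$, $k<k_B$ needs a finer comparison. We use arcs with $h=\alpha+\beta Y$, which we call {\it solvable}.

Let $\langle\cdot\rangle_i$ be the average over $s\in[-1,1]$ with weight $(1-s^2)^ie^{As-Bs^2/2}$, and put $m_i=\langle s\rangle_i$. For $A>0$, the mean of $s$ given $|s|$ is $|s|\tanh(A|s|)$, which increases with $|s|$. Hence $m_0>m_1>m_2>0$, and $m_0$ decreases from $\tanh A$ to $0$ as $B$ runs over $\mathbb R$. For $\theta,\ell>0$ and $A=\theta+\ell$, the equation $m_0=\tanh\theta$ therefore defines a smooth function $B(\theta,\ell)$. Implicit differentiation gives
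\begin{equation}
B_\theta=-\frac2{m-m_1},\qquad B_\ell>0 . \label{eq:B}
\end{equation}
It also shows that $A$, as a function of $(\theta,B)$, has positive partial derivatives. Integration by parts gives $\eta^*:=A-Bm>0$.

Every pair $\theta,\ell>0$ occurs on a solvable arc. To see this, normalize $r=1$ and $u=Y=0$ at the level considered. Put $\alpha=\eta^*$, $\beta=B$, $W=\alpha y+\beta y^2/2$ and
\[
e^{-\beta u(y)}=1+\beta e^{W(y)}\int_{m-1}^yse^{-W(s)}\dd s ,
\]
with the obvious limit at $\beta=0$. This solves $\dd u/\dd y=Y-y$ with $Y=\alpha(e^{\beta u}-1)/\beta$. The integral is negative until $y=m+1$, where it vanishes because $m_0=m$. The right side has slope $-\alpha<0$ at any zero, so it stays positive on this interval. Finally $\int Y\dd y=\int y\,\dd y$ gives $\frac12\int h\,\dd y=\alpha+\beta m=A$.

On a solvable arc $B=\beta r^2$ and $A=r(\alpha+\beta M)$. By Eq. (\ref{eq:across}), such an arc has $\eta=\eta^*$, $\cD B=\partial B=2B$ and
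\[
Q=Q^*(\theta,\ell):=A+Bp-\frac{p-m}{1-m^2}.
\]
On a general arc we define the {\it fitted slope} $\beta=B/r^2$ and the errors
\[
\delta=\eta-\eta^*,\qquad w=r^2h_Y-B,\qquad R=Q-Q^* .
\]
By Eq. (\ref{eq:along}), $\cD U(\theta,\ell)$ exceeds its value on the solvable arc by $U_\theta\delta$, for any function $U$. Equations (\ref{eq:along})--(\ref{eq:Q}) and (\ref{eq:B}) then give
\begin{align}
&\cD\delta=-\eta(1-m^2)w-\frac{2m\,\delta}{m-m_1},\qquad
\cD w=2w+\frac{2\delta}{m-m_1}-(1-m^2)r^4hh_{YY}, \label{eq:delta}\\
&\cD R=(1+C)R-Q^*_\theta\,\delta,\qquad r^2\partial\beta=B_\ell R. \label{eq:R}
\end{align}
Thus the monotonicity of $\beta$ across arcs follows from the signs of $Q^*_\theta$ and $\delta$.

\begin{lemma}\label{lem:moment}
If $0<2\theta\le7\ell$, then $Q^*_\theta<0$.
\end{lemma}
\begin{proof}
By Eq. (\ref{eq:B}),
\[
Q^*_\theta=\frac{2(1-mp)}{1-m^2}-\frac{2p}{m-m_1}.
\]
With $m_i=\tanh\theta_i$, this is negative exactly when $\theta_1>\theta-\ell$, that is, $A-\theta_1<2\ell$. The claim is trivial if $\ell\ge A/2$.

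Fix $B$ and let $A$ grow from $0$. The ratios $\omega_i=\langle1-s^2\rangle_i/(1-m_i^2)\in(0,1)$ satisfy
\begin{equation}
\partial_A\theta_i=1-\omega_i,\qquad \partial_A\omega_i=\omega_i(m_i+m_{i+1}-2m_i\omega_i). \label{eq:omega}
\end{equation}
Hence $\ell=\int\omega_0\,\dd A$ and $A-\theta_1=\int\omega_1\,\dd A$. Since $\omega_0$ increases while $\omega_0\le1/2$, we may assume $\omega_0<1/2$ at $A=0$. This forces $B<0$, because $\omega_0=2/3$ at $A=B=0$. We shall prove
\begin{equation}
\omega_1<(8+90\omega_0)/63 . \label{eq:line}
\end{equation}
Integration and $A\le9\ell/2$ then give $A-\theta_1<(8A+90\ell)/63\le2\ell$.

Let $\Lambda=\omega_1(1-\omega_0)/[\omega_0(1-\omega_1)]$. First take $A=0$ and $b=-B>0$. Then $2\partial_b\omega_i=\omega_i(\omega_i-\omega_{i+1})$, and integration by parts gives $b\omega_i(1-\omega_{i+1})=2i+2-(2i+3)\omega_i$. Wherever $\Lambda=14/5$, we obtain
\[
2\partial_b\ln\Lambda=\frac{1-\omega_2}{1-\omega_1}-\frac{1-\omega_1}{1-\omega_0}
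=-\frac{153\omega_0^2-110\omega_0+20}{7(2-3\omega_0)(5+9\omega_0)}<0 .
\]
As $\Lambda=2$ at $b=0$, we have $\Lambda<14/5$ at $A=0$.

While $\omega_0\le1/2$, Eq. (\ref{eq:omega}) gives
\[
\partial_A\ln\frac{\omega_1}{1-\omega_1}\le2m_1\le\partial_A\ln\frac{\omega_0}{1-\omega_0}.
\]
So $\Lambda<14/5$ persists, which means $\omega_1<14\omega_0/(5+9\omega_0)$. The right side of Eq. (\ref{eq:line}) is the tangent to this concave function at $\omega_0=2/9$, so Eq. (\ref{eq:line}) holds in this range.

At $A=0$ we now know that $\langle s^2\rangle_1=1-\omega_1>5/19$. Chebyshev's inequality and $s\tanh As\ge s^2\tanh A$ give $m_1>\frac5{19}\tanh A>\frac29m_0$ for all $A>0$. At a first failure of Eq. (\ref{eq:line}) we would have $1/2\le\omega_0<11/18$ and
\[
\partial_A\omega_1<\tfrac{10}{63}m_1(11-18\omega_0)<\tfrac5{14}m_1(11-18\omega_0)\le\tfrac{90}{63}\,\partial_A\omega_0 ,
\]
which is impossible. \qed
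\end{proof}

\begin{lemma}\label{lem:beta}
Let $x_0\ge x_H$ and $k<k_B$. Then $\partial\beta_R>0$ for every right arc. For every left arc contained in $x>-x_H$ with $\theta_L>0$, we have $\ell_L>0$ and $\partial\beta_L<0$.
\end{lemma}
\begin{proof}
{\it Curvature.} With $\psi=fg'/g$ and $\xi=f/g'$,
\begin{equation}
\varepsilon h_Y=\frac{f'-\psi}{fg},\qquad \varepsilon h_{YY}=\frac{\Pi(\psi)}{gf^3},\qquad
\Pi(\psi)=2\psi^2-(1+\xi)f'\psi-f'^2+ff'' . \label{eq:Pi}
\end{equation}
For $x_0=x_H$, (A2) says that $\psi>f'$ and $\Pi(\psi)>0$ on the right, and that $\Pi(\psi)<0$ on $|x|<x_H$. Raising $e$ increases $\psi$ on $x>x_0$, and $\Pi$ increases for $\psi>f'$. It decreases $\psi>0$ on $|x|<x_H$, where $\Pi(0)<0$. So for all $x_0\ge x_H$ we have $h_{YY}>0$ on the right and $h_{YY}<0$ on $|x|<x_H$.

{\it Range of $(\theta,\ell)$.} On right arcs $0<\theta\le\ell$ by Lemma \ref{lem:outer}. Follow a left arc from its peak. By Eq. (\ref{eq:along}), $\theta$ is positive while $h>0$, and it cannot recover from a nonpositive value while $h<0$. Hence $\theta_L>0$ implies that the peak lies in $|x|<x_H$ and that $\theta,\ell>0$ at all levels.

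Let $u_f$ be the value of $u$ at $-x_H$. We claim that
\begin{equation}
-h_Y\,(u_f-u)\le3\qquad(|x|<x_H). \label{eq:three}
\end{equation}
For $x\le0$ the left side is $(g'/|g|+|f'/f|)\,|g|^{-1}\int_{-x_H}^x|g|$. On $[-x_H,0]$, $|g|$ is convex, $|f|$ is concave, and $|g(-x_H)|\le2|g(0)|\le2|g(x)|$. So both terms in the bracket are at most $1/(x+x_H)$, and the integral is at most $\frac32(x+x_H)|g|$. For $x\ge0$, concavity of $h$ gives $-\varepsilon h_Y\le g'(0)/g(0)^2$. Together with $u_f-u\le2\varepsilon x_H|g(0)|$ and $|g(0)|\ge x_Hg'(0)$, this proves the claim.

Near the peak $\eta<\frac92\sinh2\theta$. At a first equality, Eq. (\ref{eq:along}) would require $1-v_+v_-h_Y\ge7\cosh2\theta>7$. Then $h_Y<0$ from the peak to this level, by concavity. So $\eta$, and with it $\theta$, has been increasing with $r$, and
\[
u_p-u=\int_0^r(1-m^2)\,r\,\dd r\ge v_+v_-/2 .
\]
This contradicts Eq. (\ref{eq:three}). Thus $2\cD\theta<7\cD\ell$, and Lemma \ref{lem:moment} applies at every level of both arcs.

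{\it Sign of $\delta$.} Near the peak $m\sim A/3$ and $m_1\sim A/5$. By the implicit function theorem for $m_0/A$, the functions $B$, $w$ and $\nu=\delta/A$ are smooth and even in $r$, and they vanish at $r=0$. To leading order Eq. (\ref{eq:delta}) reads
\[
\cD\nu=-w-6\nu,\qquad \cD w=2w+15\nu-r^4hh_{YY}.
\]
The terms of order $r^2$ must vanish, and $\nu\sim r^4hh_{YY}/35$. So $\delta$ starts with the sign of $h_{YY}$.

Suppose that $\delta$ first vanishes at a level with $h>0$. The line of slope $\beta$ through the point $(Y,h)$ of this level then has the same integral over $[y_-,y_+]$ as $h$. By strict convexity or concavity, $w$ and $h_{YY}$ have opposite signs. By Eq. (\ref{eq:delta}), $\cD\delta$ has the sign of $h_{YY}$, a contradiction. Where $h\le0$ we have $\delta<0$, since $\eta^*>0$. Hence $\delta>0$ on right arcs and $\delta<0$ on left arcs.

{\it Sign of $R$.} Near the peak $R$ is smooth and odd in $r$, and $C=1+O(r^2)$. Equation (\ref{eq:R}) then forces $R=O(r^3)$. Its integrating factor is $O(r^{-2})$, so integration from the peak leaves no boundary term. Therefore $R$, and hence $\partial\beta$, has the sign of $\delta$ down to $u=0$. \qed
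\end{proof}

\subsection{Number of Limit Cycles against Applied Currents}
\begin{proof}[of Theorem \ref{th:count}]
In case (b), take $x_0\ge x_H$. Lemma \ref{lem:cross} shows that every height $Y>\Phi(x_0)$ is reached at smaller $u$ on the right than on the left, so Lemma \ref{lem:none} applies.

In cases (a) and (c), suppose that $\Delta(r_1)=0$ and $A_R(r_1)\ge A_L(r_1)$. We show:
\begin{quote}
$(*)$ $\Delta>0$ for $r>r_1$, as long as both arcs exist in $|x|<X$. If $A_R(r_1)=A_L(r_1)$, then $\Delta>0$ also just below $r_1$.
\end{quote}
By Eq. (\ref{eq:across}), $\partial\theta$ increases with $A$ at fixed $\theta$. Hence
\begin{equation}
\partial\Delta=c_1\Delta+c_2(A_R-A_L) \label{eq:Delta}
\end{equation}
with continuous coefficients and $c_2>0$. If at $r_1$ the right arc passes $x_H$ and the left arc passes $-x_H$, then $(*)$ follows from Lemma \ref{lem:long}. Otherwise, by symmetry, the left arc stays in $x\ge-x_H$, and the right arc passes $x_H$ by Bendixson's criterion. Let $r_H\ge r_1$ be the value of $r$, if any, at which the left arc touches $-x_H$.

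Suppose that $|x_0|<x_H$, $r_1\le r\le r_H$ and $\Delta(r)\ge0$. The right arc that shares its upper endpoint with the left arc of half-width $r$ has half-width in $[r_1,r]$. Lemmas \ref{lem:coppel} and \ref{lem:long} give $A_R(r)>A_L(r)$. By Eq. (\ref{eq:Delta}), $\Delta>0$ on $(r_1,r_H]$.

Suppose next that $x_0\ge x_H$. Then $\theta_L=\theta_R>0$ at $r_1$, and $\theta_L$ stays positive up to $r_H$ because $\partial(rm)=rp>0$. Since $A$ increases with both $\theta$ and $B$,
\[
A_R-A_L=c_3\Delta+c_4(\beta_R-\beta_L),\qquad c_3,c_4>0 .
\]
The difference $\beta_R-\beta_L$ is nonnegative at $r_1$, and it increases strictly by Lemma \ref{lem:beta}. So Eq. (\ref{eq:Delta}) gives $\Delta>0$ on $(r_1,r_H]$, as well as the second part of $(*)$.

In both cases $\Delta\ge0$ and $A_R\ge A_L$ at $r_H$. Lemma \ref{lem:long} and Eq. (\ref{eq:Delta}) extend $\Delta>0$ to $r>r_H$, which proves $(*)$.

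All arcs between two closed orbits exist and lie in $|x|<X$. By $(*)$, a closed orbit surrounded by another one is hyperbolic and unstable, with $\partial\Delta<0$. Between two such zeros of $\Delta$ there would be a zero with $\partial\Delta\ge0$, which $(*)$ forbids. So there are at most two closed orbits. Also by $(*)$, a closed orbit that attracts from the inside is hyperbolic, stable and outermost. The fixed point repels in case (a), by Eq. (\ref{eq:hopf}) when $|x_0|=x_H$, and it attracts in case (c). The Poincar\'e-Bendixson theorem and (A3) complete the proof. \qed
\end{proof}

\section{Coupled Excitable Elements Driven by Noise}
\subsection{Model}
We now turn to the model of \cite{OS}. In the limit of infinitely many elements, each one obeys
\begin{equation}
\begin{aligned}
\dot z^{(x)}&=-a^{(x)}z^{(x)}+J^{(x)}\big\langle F(b^{(x,x)}z^{(x)}+b^{(x,y)}z^{(y)})\big\rangle+I+\sqrt{2D}\,\dot W_t,\\
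\dot z^{(y)}&=-a^{(y)}z^{(y)}+J^{(y)}\big\langle b^{(y,x)}z^{(x)}+b^{(y,y)}z^{(y)}\big\rangle ,
\end{aligned}\label{eq:MF}
\end{equation}
where $W_t$ is a Brownian motion and $\langle\cdot\rangle$ is the expectation. By a solution of the nonlinear Fokker-Planck equation we mean the law of this process, for any initial law with finite first moment. The choices of \cite{OS} are $F(x)=xe^{-x^2/2}$ and
\begin{gather*}
a^{(x)}=2.5,\quad a^{(y)}=0.003,\quad J^{(x)}=5,\quad J^{(y)}=-0.004,\\
b^{(x,x)}=1.5,\quad b^{(x,y)}=0.5,\quad b^{(y,x)}=4,\quad b^{(y,y)}=1 .
\end{gather*}
The effect of noise was studied there for $I=-3$.

\subsection{Reduction of the Nonlinear Fokker-Planck Equation}
The deviation $z-\langle z\rangle$ is an Ornstein-Uhlenbeck process. Its law converges exponentially, in the Wasserstein distance of order one, to the centered Gaussian with variances $D/a^{(x)}$ and $0$. Every stationary or periodic solution is therefore a translate of this Gaussian. For such translates, as in \cite{OS,THF}, the coupling term is
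\[
G(\mu)=\int F(\mu+\sigma s)\frac{e^{-s^2/2}}{\sqrt{2\pi}}\,\dd s,\qquad \sigma^2=\frac{(b^{(x,x)})^2D}{a^{(x)}},
\]
where $\mu=b^{(x,x)}\langle z^{(x)}\rangle+b^{(x,y)}\langle z^{(y)}\rangle$. Put $\bar a=a^{(y)}-J^{(y)}b^{(y,y)}$ and $\bar b=b^{(x,x)}\bar a+b^{(x,y)}J^{(y)}b^{(y,x)}$. Eliminating the two means gives
\begin{equation}
\ddot\mu+\tilde f(\mu)\dot\mu+\tilde g(\mu)=0,\qquad
\begin{aligned}
\tilde f&=a^{(x)}+\bar a-b^{(x,x)}J^{(x)}G',\\
\tilde g&=a^{(x)}\bar a\mu-\bar b\,(J^{(x)}G+I).
\end{aligned} \label{eq:mu}
\end{equation}

For the choices of \cite{OS}, $(\mu,\dot\mu)$ are global coordinates on the plane of means, $\bar a=0.007$ and $\bar b=0.0025$. Moreover $G(\mu)=\lambda^{-2}F(\mu/\lambda)$ with $\lambda=\sqrt{1+0.9D}$. In the variable $x=\mu/\lambda$, noise thus acts exactly as the replacement $(J^{(x)},I)\to(J^{(x)}/\lambda^3,I/\lambda)$. With time multiplied by $7.5/\lambda^3$, Eq. (\ref{eq:mu}) becomes Eq. (\ref{eq:L}) with
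\begin{equation}
\Phi=cx-F(x),\quad c=\kappa\lambda^3,\quad k=(1.4-\kappa)\lambda^3,\quad \varepsilon=\frac{\lambda^3}{4500},\quad e=\frac{I\lambda^2}5, \label{eq:par}
\end{equation}
where $\kappa=2.507/7.5$. Note that $3.18c<k<3.19c$ and $\varepsilon<c/1500$.

\subsection{Direction of the Hopf Bifurcations Induced by Noise}
The following result does not depend on the choices of \cite{OS}.

\begin{theorem}\label{th:hopf}
Let $F$ be any smooth function that is bounded together with its derivatives, and let the constants in Eq. (\ref{eq:MF}) be arbitrary, with $a^{(x)},a^{(y)}>0$. Suppose that, as $\sigma^2$ increases through $\sigma_H^2>0$, the eigenvalues of a fixed point cross the imaginary axis at nonzero frequency and nonzero speed. Then the Hopf bifurcation is nondegenerate. It is subcritical if the fixed point loses stability and supercritical if it gains stability. In both cases the small cycles lie on the side of weaker noise, and the amplitude $\rho$ of $\mu$ satisfies
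\[
\rho^2\sim4(\sigma_H^2-\sigma^2).
\]
\end{theorem}
\begin{proof}
As the eigenvalues are not real, $(\mu,\dot\mu)$ are local coordinates. The function $G$ solves the heat equation $\partial G/\partial\sigma^2=G''/2$, and so do $\tilde f$ and $\tilde g$. The fixed point therefore moves as $\dd\mu_0/\dd\sigma^2=-\tilde g''/(2\tilde g')$, and the trace $T=-\tilde f(\mu_0)$ satisfies
\[
\frac{\dd T}{\dd\sigma^2}=-\frac12\Big(\tilde f''-\frac{\tilde f'\tilde g''}{\tilde g'}\Big).
\]
This is eight times the cubic coefficient in Eq. (\ref{eq:hopf}), which becomes
\[
\dot\rho=\frac12\,\frac{\dd T}{\dd\sigma^2}\Big(\sigma^2-\sigma_H^2+\frac{\rho^2}4\Big)\rho+\cdots .
\]
All the assertions follow from the Hopf theorem. \qed
\end{proof}

We return to Eq. (\ref{eq:par}). If $c\ge1$, that is, $D\ge D_{\max}\approx1.196$, then $f\ge0$ and there is no closed orbit. For $c<1$, the fixed point is linearly unstable exactly when $|I|<I_H(D)$, where
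\begin{equation}
I_H=\lambda x_H\Big(7-\frac{5\kappa}{1-x_H^2}\Big),\qquad (1-x_H^2)e^{-x_H^2/2}=\kappa\lambda^3 . \label{eq:IH}
\end{equation}
We set $I_H=0$ for $D\ge D_{\max}$. Equation (\ref{eq:IH}) gives $I_H(0)\approx2.4038$, in agreement with \cite{OS}. While $f''(x_H)>0$, the ratio
\[
\frac{k_B}c=\frac{x_H^2(3-x_H^2)^2}{(1-x_H^2)(x_H^4-6x_H^2+3)}
\]
increases with $x_H$. It is less than $3.12$ at $x_H^2=0.33$ and equals $3.2$ at $x_H^2=1/3$. So $k=k_B$ at a single intensity $D_B\approx0.465$, where $x_H^2\approx0.3329$. The bifurcation is subcritical for $D<D_B$ and supercritical for $D>D_B$. By the formula for $\dd T/\dd\sigma^2$, $I_H$ increases up to $D_B$ and decreases afterwards. The change of type thus occurs exactly at the largest current for which noise can destabilize the stationary state, $I_H(D_B)\approx3.089$.

\subsection{Verification of the Assumptions}
With $E=e^{-x^2/2}$ we have $f=c-(1-x^2)E$ and
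\[
f'=x(3-x^2)E,\qquad f''=(x^4-6x^2+3)E,\qquad \frac{f'''}{f'}=x^2-7+\frac6{3-x^2}.
\]

\begin{lemma}\label{lem:node}
There is no closed orbit if $F'(x_0)\le0.9c$. This holds when $D\le1/6$ and $|I|\ge3$.
\end{lemma}
\begin{proof}
Take $x_0>0$ and put $Y=\Phi(x)-\Phi(x_0)$. For $x>x_0$ we have $f\ge c/10$, so $g\le33Y$ and $4\varepsilon g<fY$. On its zero set in $x>x_0$, the function $y-\Phi(x_0)-Y/2$ has time derivative $fY/4-\varepsilon g>0$. It would have to pass from positive to negative on a right arc, so there is none.

For $D\le1/6$, the positive root $x$ of $F'(x)=0.9c$ lies in $(0.72,1)$ and increases as $D$ decreases. The condition $|x_0|\ge x$ means
\[
|I|\ge\lambda x\,[7-4.5\kappa/(1-x^2)].
\]
The three factors have logarithmic $x$-derivatives below $-1.2$, $1.4$ and $-1.3$. The bound is therefore largest at $D=1/6$, where $x\approx0.7205$ and it is about $2.992<3$. \qed
\end{proof}

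\begin{lemma}\label{lem:A13}
For $1/6\le D<D_{\max}$, (A1) and (A3) hold with $X=\sqrt3$.
\end{lemma}
\begin{proof}
Here $c>0.412$, so $x_H<0.693$, while $f''>0$ for $|x|<0.741$. Also $\Phi_H:=\Phi(-x_H)=x_H^3e^{-x_H^2/2}<0.262$, whence
\begin{equation}
\Phi(\sqrt3)>1.732c-0.3865>\Phi_H+0.14c . \label{eq:margin}
\end{equation}
This gives (A1). Forward orbits are bounded, since the means obey a stable linear system with bounded input.

If there is a closed orbit, Lemmas \ref{lem:none} and \ref{lem:node} give $|x_0|<\min(x_3,0.723)$. For $x\le x_0$ put $\Psi=\Phi_H-\Phi(x)\ge0$, so that $|g|\le k(x_0-x)+\Psi$. On the half-line $y=\Phi_H+0.14c-c(x_0-x)/20$, $x\le x_0$, we have
\[
\dot y-\frac c{20}\dot x\le-\frac c{20}\Big[\frac{74}{75}\Psi+0.14c-0.0926c\,(x_0-x)\Big].
\]
The bracket is positive for $x\ge-0.78$. It grows further to the left, where $f>0.29c$. So the half-line lies above the graph of $\Phi$ and cannot be crossed upward. The leftmost point of a closed orbit is on that graph, and its highest point is at $x=x_0$. Hence $y\le\Phi_H+0.14c$ on the orbit. At the rightmost point $\Phi(x)=y$, so $x<\sqrt3$ by Eq. (\ref{eq:margin}). By symmetry $x>-\sqrt3$. \qed
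\end{proof}

\begin{lemma}\label{lem:A2}
For $1/6\le D<D_{\max}$, (A2) holds with $X=\sqrt3$.
\end{lemma}
\begin{proof}
Let $x_*=(5-\sqrt{10})^{1/2}\approx1.356$ be the zero of $f'''$ in $(0,\sqrt3)$. We use the values of $k_B/c$ found above. If $k<k_B$, then $c<0.569$. If $k\ge k_B$, then $c>0.564$ and $\Phi_H<0.2<\Phi(x_*)$, so $x_3<x_*$. Furthermore
\[
2(1-c)\le\hat k<1.81 .
\]
For the upper bound, use $\hat k\le k$ if $x_H^2\ge1/3$ and $\hat k\le k_B$ otherwise. The lower bound holds for $k$ because $c>0.412$. It holds for $k_B$ because $f'(x_H)^2=2\int_0^{x_H}f'f''\ge2f''(x_H)(1-c)$. In particular $\hat k+f>0$.

In this proof we write $g$ for $\hat g$. For $x\ne0$ define
\[
\xi=\frac f{g'}\in[-1,1),\qquad \vartheta=\frac{ff''}{f'^2},\qquad \zeta=\frac{f^2f'''}{f'^3}.
\]
The function $f'^2-g'f''$ is nonnegative at $x_H$ and increases while $f''>0$. So it is positive on $(x_H,\sqrt3)$, where consequently $\vartheta<\xi$. Thus $\Pi(0)<0$ on all of $(-x_H,\sqrt3)$, and the polynomial $\Pi$ of Eq. (\ref{eq:Pi}) has one positive root $\psi_0$. Writing $\psi_0=\tau f'$, we have
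\begin{equation}
(\tau-1)(2\tau+1)-\xi\tau=-\vartheta , \label{eq:tau}
\end{equation}
and $\tau>1$ for $x>x_H$.

By Eq. (\ref{eq:Pi}), (A2) follows if $\psi>\psi_0$ for $x>x_H$ and $\psi<\psi_0$ for $|x|<x_H$. Both say that $\Omega=fg'/\psi_0-g$ is positive. Note that $\Omega(x_H)=0$. The derivatives of $\xi$ and $\vartheta$ with respect to $\ln|f|$ are $\xi(1-\xi)$ and $\vartheta-2\vartheta^2+\zeta$. Differentiating Eq. (\ref{eq:tau}), we obtain
\[
\Omega'=\frac{g'Z}{\tau^2(4\tau-1-\xi)},
\]
where the denominator has the sign of $f'$. By Eq. (\ref{eq:tau}), $Z$ has the three forms
\begin{align}
Z&=\vartheta(\tau-\xi\tau-1)+3(1+\xi)\tau(\tau-1)+\zeta \label{eq:Z1}\\
&=\tau(\tau-1)\big[\xi(5-\xi)-2(1-\xi)(\tau-1)\big]+\xi N/f'^2 \label{eq:Z2}\\
&=(\tau-1)(1+4\tau-2\tau^2)+\xi\tau(\tau-1)(2\tau+5)-\xi^2\tau^2+\zeta , \label{eq:Z3}
\end{align}
with $N=f'^2-(g'+f)f''+fg'f'''/f'$. Since $N'=fg'(f'''/f')'$ and $N(x_H)\ge0$, we have $N>0$ on $(0,\sqrt3)\setminus\{x_H\}$. It remains to show that $Z<0$ on $(0,x_H)$, and that $Z>0$ on $(-x_H,0)$ and $(x_H,\hat X)$.

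(i) $-x_H<x<0$. Here $\tau,\vartheta<0$, so Eq. (\ref{eq:Z1}) gives $Z>\zeta-\vartheta$. We have $|f'''/f'|\le5$, and $5|f|\le f''$ because $(2+x^2-x^4)E\le2\le5c$. Hence $\zeta\ge\vartheta$.

(ii) $0<x<x_H$. Here $\xi,\vartheta,\zeta<0<\tau$. If $\tau\ge1$, Eq. (\ref{eq:Z2}) gives $Z<0$. If $\tau<1$, Eq. (\ref{eq:tau}) gives $-\xi\tau>1-\tau$, and Eq. (\ref{eq:Z1}) gives $Z<0$.

(iii) $x_H<x\le x_*$. The bracket in Eq. (\ref{eq:Z2}) is positive when $\tau<1+2f/\hat k+\xi/2$. At this value of $\tau$ the left side of Eq. (\ref{eq:tau}) exceeds $6f/\hat k+8f^2/\hat k^2$. So it suffices that
\[
\chi:=-f''/f'^2\le3.3+2.4f .
\]
The function $\chi$ increases where it is positive. At $x^2=3/2$, $x_*^2$ and $7/3$ it is about $2.352$, $4.694$ and $17.203$. For $x^2\ge3/2$ we have $f>0.64$, so the inequality holds up to $x_*$.

(iv) $x_*<x<\sqrt3$, which is needed only for $c<0.569$. Here $f>0.74$, $\xi>1/4$, $\zeta>0$ and $|\vartheta|=f\chi>3.4$, so $\tau>1.8$. The right side of Eq. (\ref{eq:Z3}) then increases with $\xi$, and
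\[
\frac{Z-\zeta}{\tau^2}\ge\frac{107}{16}-\frac{3\tau}2-\frac{17}{4\tau}-\frac1{\tau^2}.
\]
This concave function is positive at $\tau=1.8$ and $\tau=3.6$, which settles $\tau\le3.6$.

For $\tau>3.6$ it gives $\zeta-Z<\frac32\tau^2(\tau-3.6)<\frac32(\tau-1)^3$. By Eq. (\ref{eq:tau}), $|\vartheta|>2\tau^2-2\tau-1$, which exceeds both $2(\tau-1)^2$ and $17.7$. The first bound gives $\zeta-Z<0.531|\vartheta|^{3/2}$. The second forces $x^2>7/3$, since otherwise $f<1$ and $f\chi<17.3$. On $7/3<x^2<3$ we have $f>0.827$, $f'''>1.37$ and $|f''|<1.74$, by monotonicity. Therefore
\[
\zeta=|\vartheta|^{3/2}\sqrt f\,f'''/|f''|^{3/2}>0.54|\vartheta|^{3/2},
\]
and $Z>0$. \qed
\end{proof}

We remark that the convexity test of \cite{CCT} asks $g^2f''-3gg'f'+(3g'^2-gg'')f$ to keep one sign. For $x_0$ slightly above $x_H$, this function is positive at $x_0$ and negative at $-x_H$.

\subsection{Phase Diagram of Noise-Induced Synchronization}
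We count nonconstant periodic solutions up to time shifts. Their stability refers to Eq. (\ref{eq:mu}).

\begin{theorem}\label{th:main}
Consider Eq. (\ref{eq:MF}) with the choices of \cite{OS}, and let $D\ge1/6$ or $|I|\ge3$. There is exactly one stationary solution, and the periodic solutions are as follows.
\begin{enumerate}
\item[(a)] If $|I|<I_H(D)$, or if $|I|=I_H(D)$ and $D<D_B$, there is exactly one. It is hyperbolic and stable.
\item[(b)] If $|I|\ge I_H(D)$ and $D\ge D_B$, there is none.
\item[(c)] If $|I|>I_H(D)$ and $D<D_B$, there is none, or a single semistable one, or a stable and an unstable hyperbolic one. There are exactly two sufficiently close to each point of the curve $|I|=I_H(D)$, $1/6\le D<D_B$.
\end{enumerate}
Every solution with finite first moment converges, in the Wasserstein distance of order one, to the stationary solution or to the orbit of one of these periodic solutions.
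\end{theorem}
\begin{proof}
Periodic solutions correspond to closed orbits of Eq. (\ref{eq:L}). There are none for $D\ge D_{\max}$. For $D<1/6$ and $|I|\ge3$ we are in case (c), with none by Lemma \ref{lem:node}. For the remaining parameters, Lemmas \ref{lem:A13} and \ref{lem:A2} allow us to apply Theorem \ref{th:count}. The hyperbolic stable cycle on the curve $|I|=I_H(D)$, $D<D_B$, persists nearby. In case (c) the fixed point is stable too, so a second cycle separates them.

For a general initial law, $F$ is Lipschitz and the centered law converges. The means therefore solve an asymptotically autonomous system whose limit is Eq. (\ref{eq:mu}). The $\omega$-limit set of a bounded solution of such a system is nonempty, compact, connected and chain recurrent for the limit flow \cite{MST}. The limit flow has as attractors the fixed point when it is stable, each stable cycle, and the closed disc bounded by a semistable cycle. Every point other than the fixed point and the points of closed orbits lies in the basin of one of these without belonging to it, so it is not chain recurrent. By connectedness, the limit set is the fixed point or a single closed orbit. \qed
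\end{proof}

For the current $I=-3$ of \cite{OS}, the equation $I_H(D)=3$ has exactly two roots, $D_1\approx0.293$ and $D_2\approx0.637$. The population has exactly one oscillatory state for $D_1\le D<D_2$. It has at most two for $D<D_1$, and exactly two just below $D_1$. For $D\ge D_2$ every initial law relaxes to the stationary one. The bifurcation is subcritical at $D_1$ and supercritical at $D_2$, and near either point the small cycle has $\rho^2\sim3.6(D_i-D)$.

\section{Summary}
We have replaced the numerical bifurcation diagram of \cite{OS} against noise intensity by a theorem that covers all initial laws with finite first moment, and extended it to the plane of current and noise for $D\ge1/6$. The population has at most two oscillatory states, and this bound is attained. The subcritical onset and supercritical end of synchronization do not depend on the coupling function. They follow from the heat equation, which makes the first Lyapunov coefficient proportional to the noise derivative of the trace.

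Two points remain open. We have not counted the cycles when both $D<1/6$ and $|I|<3$, where they can leave the region in which $f$ is monotone. In case (c), we have not located the double cycle or shown that the parameters with two cycles form a single interval.

\end{document}
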